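\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{rem}{Remark}
\newtheorem*{exa}{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\CG}{\mathfrak{Cg}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\bS}{\mathbb S}
\newcommand{\V}{\mathbb V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\sT}{\mathsf T}
\newcommand{\sD}{\mathsf D}
\newcommand{\sW}{\mathsf W}
\newcommand{\sF}{\mathsf F}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\be}{\mathbf e}
\newcommand{\bd}{\mathbf d}
\newcommand{\ba}{\mathbf a}
\newcommand{\tW}{\widetilde W}
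\newcommand{\eps}{\varepsilon}
\newcommand{\qbinom}[2]{\genfrac[]{0pt}{}{#1}{#2}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Demazure flags, Demazure atoms and a reciprocity law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the graded multiplicities in Demazure flags for every affine Lie algebra, every level and every highest weight. We show that the character of a level $k$ Demazure atom has a canonical continuation to non--dominant weights. The main theorem says that the atoms at negative weights, with $q$ inverted, form the basis dual to the characters of the stable Demazure modules of level $k$. It follows that the generating series of the multiplicities are, at all levels, finite sums of multiple basic hypergeometric series. We also obtain a residue formula for the numerical multiplicities, which explains the Chebyshev formulae known in rank one, and a character formula for the modules that Kato constructed from thick Demazure modules.
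\end{abstract}

\maketitle

\section*{Introduction}

Let $\hg$ be an affine Lie algebra and $\g$ its underlying simple Lie algebra. The Demazure modules of $\hg$ which are stable under $\g$ form a family $D(k,\mu)$, indexed by a level $k\ge1$ and a dominant weight $\mu$. In the simply--laced and twisted types, the level one characters are specialized Macdonald or Koornwinder polynomials \cite{I03}. As $k$ grows, $D(k,\mu)$ shrinks to the irreducible $\g$--module $V(\mu)$. Demazure flags connect the levels: for $k\ge\ell$ one asks for a filtration of $D(\ell,\nu)$ whose sections are grade shifts of the modules $D(k,\mu)$. Such flags were constructed by Joseph and Naoi in the simply--laced types \cite{Jos06,Na12}, by Biswal, Chari and Kus in type $\mathtt A_2^{(2)}$ \cite{BCK}, and by Kato in the twisted types other than $\mathtt A_{2n}^{(2)}$ \cite{Kat}.

The graded multiplicities $[D(\ell,\nu):D(k,\mu)]_q$ count certain highest weight elements in crystals \cite{Jos03}, but closed formulae for them are scarce. Type $\mathtt A_1^{(1)}$ is treated in \cite{CSSW,BCSV,BK,Bis}, where Chebyshev polynomials, mock theta functions and lattice paths appear. In type $\mathtt A_2^{(2)}$, the paper \cite{BCK} finds hypergeometric series for $(\ell,k)=(1,2),(2,3)$ and Chebyshev polynomials at $q=1$. It leaves the occurrence of hypergeometric series at higher levels as a conjecture. In higher rank, the case $(\ell,k)=(1,2)$ of type $\mathtt A_n^{(1)}$ is solved in \cite{BCSW}. When $\mu$ is small compared with $k$, Kato identified the multiplicities with level--restricted Kostka polynomials, which in type $\mathtt A$ have fermionic formulae \cite{SS}. He also showed that, for all $\mu$, the multiplicities are governed by infinite--dimensional modules $\mathbb W^{(k)}_\mu$ built from thick Demazure modules.

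We give one formula which holds for all types, levels and weights. For strictly dominant $\lambda$, remove from the character of $D(k,\lambda)$ the contribution of the smaller Demazure modules. What remains is a Demazure atom, and after a shift by $\rho$ it is a symmetric Laurent polynomial $A(k,\lambda)$. Its coefficients turn out to be Laurent polynomials in $q^\lambda$ on each residue class modulo $k$, so $A(k,\lambda)$ makes sense as a series for every weight $\lambda$. Our main result, Theorem~\ref{thm1}, is the reciprocity law
$$[f:D(k,\mu)]_q=\CT\Big(\Delta\cdot f\cdot A(k,-\mu)\big|_{q\mapsto q^{-1}}\Big).$$
Here $f$ is any graded character, $\Delta$ is the Weyl denominator of $\g$ and $\CT$ is the constant term.

Theorem~\ref{thm2} deduces that every multiplicity is a combination of explicit $q$--hypergeometric sums, with coefficients depending only on $\nu$ modulo $\ell$ and $\mu$ modulo $k$. At $q=1$ the law becomes a residue formula, and the numerators in the Chebyshev formulae of \cite{BCSV,BCK} are seen to be atoms. The law also gives the character of $\mathbb W^{(k)}_\mu$ for every $\mu$.

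The proof of Theorem~\ref{thm1} inverts the centre of the affine $0$--Hecke algebra on a space of formal series and studies a residue pairing on that space. The centre was described by Vign\'eras and Ollivier \cite{Vig,Oll}. Lusztig's inversion formula for generic decomposition patterns \cite{Lus80} and the duality of \cite{OS} for $0$--Hecke algebras are results of a similar nature, although we use neither. For Theorem~\ref{thm2} we borrow an idea of Di Francesco and Kedem \cite{DFK21}: the passage from one level to the next is a product of quantum dilogarithms. A related recursion appears in \cite{FFJMM}.

Section~\ref{s1} fixes notation and Section~\ref{s2} contains the statements. Sections~\ref{s3} and~\ref{s4} deal with the centre and the pairing. The two theorems are proved in Sections~\ref{s5} and~\ref{s6}.

\section{Preliminaries}\label{s1}

\subsection{} Let $\K=\bigcup_N\mathbb Q(q^{1/N})$ and $(x;q)_m=\prod_{i=0}^{m-1}(1-xq^i)$. A bar denotes the substitution $q\mapsto q^{-1}$. For a formal sum $F=\sum c_\eta z^\eta$ we put $[z^\eta]F=c_\eta$ and $\CT F=c_0$.

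\subsection{} Let $\hg$ be of any affine type. The simple roots $\alpha_0,\dots,\alpha_n$, the null root $\delta$, the weight $\Lambda_0$ and the normalized form $(\,,)$ are as in \cite[Chapter 6]{K90}. A real root is written $\alpha=\alpha^\circ+j\delta$, with finite part $\alpha^\circ\neq0$. The simple Lie algebra $\g$ corresponds to the nodes $a=1,\dots,n$. It has Weyl group $W$ with longest element $w_0$, weight lattice $P$, fundamental weights $\omega_a$ and $\rho=\sum\omega_a$. The dominant and strictly dominant weights form the sets $P^+$ and $P^{++}$.

For $\eta\in P$ let $\eta_a=\langle\eta,\alpha_a^\vee\rangle$ and $\eta^*=-w_0\eta$, and let $\eta^+$ be the dominant element of $W\eta$. We write $\eta\le\lambda$ if $\lambda-\eta\in\sum_a\mathbb Q_{\geq0}\alpha_a$. Intervals in $P$ for this order are finite.

Put $q=e^\delta$ and $z^\eta=e^\eta$. Let $R=\K[P]^W$, let $\chi_\lambda\in R$ be the Weyl characters, and let $\Delta=\sum_w\eps(w)z^{w\rho}$ with $\eps=\det$. We denote by $\bS$ the ring of formal sums $\sum c_\eta z^\eta$, $c_\eta\in\K$, whose support is bounded above for $\le$.

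\subsection{}\label{weyl} Set $r_a=\max\{1,2/|\alpha_a|^2\}$, $\varpi_a=r_a\omega_a$ and $\varpi=\sum\varpi_a$. Let $L=\bigoplus\Z\varpi_a$, $L^+=L\cap P^+$ and $L^{++}=L\cap P^{++}$. The extended affine Weyl group is $\tW=L\rtimes W$. We write its elements as $x=t_\gamma x^\circ$ and put $\eps(x)=\eps(x^\circ)$. For $s\in\mathbb Q$ and $\gamma\in L$ with $s\gamma\in P$, define
\begin{equation}\label{E}
E_s^\gamma\,z^\eta=q^{-(\eta,\gamma)-s|\gamma|^2/2}\,z^{\eta+s\gamma}.
\end{equation}
The action of $\tW$ on $e^{k\Lambda_0}\K[P]$ gives the \emph{level $k$ action} on $\K[P]$, in which $t_\gamma$ acts by $E_k^\gamma$.

The group $\tW$ is the extended affine Weyl group of a reduced root datum. Let $l$ be its length function; the elements $\pi$ of length zero permute the simple roots. We use the following standard facts. There is a linear form $\hgt$, positive on the positive roots, such that for $\gamma\in L^+$ and $w\in W$
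$$l(t_{w\gamma})=\hgt\gamma,\qquad l(wt_\gamma)=l(w)+l(t_\gamma).$$
Moreover, if $t_{\gamma'}u\le t_{w\gamma}$ in the Bruhat order with $u\in W$, then $\gamma'^+\le\gamma$.

\subsection{} Let $\cH_v$ be the Hecke algebra of $\tW$ over $\Z[v]$. It has a basis $\sT_x$ such that $\sT_x\sT_y=\sT_{xy}$ when lengths add, and $(\sT_i+1)(\sT_i-v^2)=0$ for $\sT_i=\sT_{s_i}$. Let $\cH=\cH_v/v\cH_v$. In $\cH$ put $\sD_i=\sT_i+1$ and $\sD_x=\pi\sD_{i_1}\cdots\sD_{i_p}$ for a reduced word $x=\pi s_{i_1}\cdots s_{i_p}$. The algebra $\cH$ acts on $\K[P]$ at each level by
\begin{equation}\label{T}
\sT_i=(e^{\alpha_i}-1)^{-1}(1-s_i),\qquad \sT_\pi=\pi ,
\end{equation}
and the $\sD_i$ act as the Demazure operators.

\subsection{}\label{atoms} Fix $k\ge1$. For $\eta\in P$ put
$$\xi_\eta=\eta+k\Lambda_0-\tfrac{|\eta|^2}{2k}\delta,\qquad \be_\eta=q^{-|\eta|^2/2k}z^\eta .$$
Then $x\xi_\eta=\xi_{x\cdot\eta}$ and $x\be_\eta=\be_{x\cdot\eta}$, where $t_\gamma w\cdot\eta=w\eta+k\gamma$. Write $\eta=x\cdot\zeta$ with $\xi_\zeta$ dominant and $x$ of minimal length, and define
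$$\bD_\eta=\sD_x\be_\zeta,\qquad \bA_\eta=\sT_x\be_\zeta .$$
These do not depend on the choices. By the Demazure character formula \cite[Chapter 8]{Kum}, $e^{k\Lambda_0}\bD_\eta$ is the character of the Demazure module with extremal weight $\xi_\eta$. The element $\bA_\eta$ is the corresponding \emph{Demazure atom}. From the definition, $\pi\bA_\eta=\bA_{\pi\cdot\eta}$ and
\begin{equation}\label{rule}
\sT_i\bA_\eta=\begin{cases}\bA_{s_i\cdot\eta}&\text{if }(\xi_\eta,\alpha_i)>0,\\ 0&\text{if }(\xi_\eta,\alpha_i)=0,\\ -\bA_\eta&\text{if }(\xi_\eta,\alpha_i)<0.\end{cases}
\end{equation}

For $\mu\in P^+$, the Demazure module with extremal weight $\xi_{w_0\mu}$ is denoted by $D(k,\mu)$. It is a graded module for the current algebra $\CG$ of \cite{CI}, generated by its grade zero piece $V(\mu)$. Its graded character is
$$\ch D(k,\mu)=q^{|\mu|^2/2k}\,\bd_\mu,\qquad\text{where }\ \bd_\mu=\bD_{w_0\mu}=\sD_{w_0}\bD_\mu .$$
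Only the $V(\nu)$ with $\nu<\mu$ occur in positive grades.

\begin{lem}
The difference $\bA_\eta-\be_\eta$ involves only monomials $z^{\eta'}$ with $\eta'^+<\eta^+$. In particular the $\bA_\eta$ form a basis of $\K[P]$.
\end{lem}
\begin{proof}
Let $\eta$ be dominant. The Demazure module with extremal weight $\xi_\eta$ lies in $D(k,\eta)$ and meets grade zero in the line of its generator. So $\bD_\eta-\be_\eta$ has the stated form. The difference $\bA_\eta-\bD_\eta$ is a combination of characters of proper submodules, and these miss that line. This proves the dominant case. In general $\bA_\eta=\sT_w\bA_{\eta^+}$, with $w\in W$ minimal such that $w\eta^+=\eta$, and the claim follows from \eqref{T}.
\end{proof}

\section{The main results}\label{s2}

\subsection{} The characters $\ch D(k,\mu)$, $\mu\in P^+$, form a basis of $R$. For $f\in R$ let $[f:D(k,\mu)]_q$ be the coefficient of $\ch D(k,\mu)$ in $f$. If a graded module has a level $k$ Demazure flag, then these coefficients of its character are the graded multiplicities in the flag. Our results concern characters, and so they do not depend on the existence of flags. In type $\mathtt A_2^{(2)}$ the variable $q$ of \cite{BCK} is our $q^{1/2}$.

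\subsection{} For $\lambda\in P^{++}$ define
$$\ba_\lambda=z^\rho\bA_{w_0\lambda},\qquad A(k,\lambda)=q^{|\lambda|^2/2k}\,\ba_\lambda .$$
We have $\bA_{w_0\lambda}=\sT_{w_0}\bA_\lambda$ and $z^\rho\sT_{w_0}=\Delta^{-1}\sum_w\eps(w)w$. Hence $A(k,\lambda)$ lies in $R$ and has leading term $\chi_{\lambda-\rho}$.

Call a function of $\gamma\in L$ a \emph{$q$--polynomial} if it is a finite $\K$--linear combination of the functions $\gamma\mapsto q^{(\sigma,\gamma)}$, $\sigma\in P$. Such a function is determined by its values on any translate of $L^+$.

\begin{thm}\label{thm1}
Let $\hg$ be any affine Lie algebra and let $k\geq1$.
\begin{enumerate}
\item[(i)] There is a unique way to define $A(k,\lambda)\in\bS$ for all $\lambda\in P$, extending the definition above, such that for all $\lambda,\beta\in P$ the function
$$\gamma\longmapsto[z^{\lambda+k\gamma-\rho-\beta}]\,A(k,\lambda+k\gamma)$$
is a $q$--polynomial on $L$.
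\item[(ii)] For all $f\in R$ and $\mu\in P^+$,
$$[f:D(k,\mu)]_q=\CT\Big(\Delta\, f\ \overline{A(k,-\mu)}\Big).$$
\end{enumerate}
\end{thm}

\begin{exa}
In type $\mathtt A_1^{(1)}$, with $P=\Z$, one has $A(1,\lambda)=\sum_j\qbinom{\lambda-1}{j}_qz^{\lambda-1-2j}$. Therefore
$$\overline{A(1,-\mu)}=\sum_{j\ge0}(-1)^jq^{j(j+1)/2}\qbinom{\mu+j}{j}_qz^{-\mu-1-2j}.$$
Part (ii) is then the classical expansion of $\chi_\nu$ in continuous $q$--Hermite polynomials.
\end{exa}

\subsection{}\label{hyper} We turn to hypergeometric series. Let $\sW_\eta$, $\eta\in P^+$, be the graded characters of the local Weyl modules. They are Macdonald or Koornwinder polynomials at $t=0$ \cite{CI}. Put $\beta_a=r_a\alpha_a$, except that $\beta_n=\alpha_n/2$ in type $\mathtt A_{2n}^{(2)}$. Then $\beta_a\in L$, and we set $q_a=q^{(\beta_a,\omega_a)}$.

Let $I_k$ be the set of pairs $(a,s)$ with $s\in r_a^{-1}\Z$ and $0<s<k$. For a family $m=(m_{a,s})_{(a,s)\in I_k}$ of non--negative integers put
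$$m(s)=\sum_{(b,s')\in I_k}\min(s,s')\,m_{b,s'}\,\beta_b .$$
Given $1\le\ell\le k$, $\eta,\eta'\in P$ and $\kappa,\gamma\in L$, define
\begin{equation}\label{F}
\sF_{\eta,\eta'}(\kappa,\gamma)=\sum_m\ \prod_{(a,s)\in I_k}q^{\,m_{a,s}\left(\frac12m(s)+s\gamma-\eta,\ \beta_a\right)}\ \frac{(q_a^{\,p_{a,s}+1};q_a)_{m_{a,s}}}{(q_a;q_a)_{m_{a,s}}}.
\end{equation}
The sum is over the finitely many $m$ with $m(k)=\eta+\eta'+\rho+\ell\kappa-k\gamma$, and
$$p_{a,s}=\big\langle\eta+\eta'+\min(s,\ell)\kappa-s\gamma-m(s),\ \alpha_a^\vee\big\rangle\in\Z .$$
These sums have the shape of the fermionic sums of \cite{HKOTT}, with no sign condition on the $p_{a,s}$.

\begin{thm}\label{thm2}
Let $1\le\ell\le k$, $\sigma\in P^+$ and $\lambda\in P^{++}$. Write
$$\ch D(\ell,\sigma)=\sum_{\eta'}u_{\eta'}\sW_{\eta'},\qquad A(k,\lambda)=\sum_\eta u'_\eta\,\sW_\eta .$$
For all $\kappa,\gamma\in L^+$ with $k\gamma-\lambda\in P^+$ we have
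$$[D(\ell,\sigma+\ell\kappa):D(k,k\gamma-\lambda)]_q=\sum_{\eta,\eta'}u_{\eta'}\,\overline{u'_\eta}\ q^{(\sigma-\eta',\kappa)+(\lambda-\rho-\eta,\gamma)}\ \sF_{\eta,\eta'}(\kappa,\gamma).$$
\end{thm}

Every multiplicity arises with $0\le\sigma_a<r_a\ell$ and $0<\lambda_a\le r_ak$. So finitely many coefficients $u,u'$ serve for all weights. In particular each generating series $\sum_\nu[D(\ell,\nu):D(k,\mu)]_q\,x^\nu$ is a finite linear combination of multiple basic hypergeometric series.

\begin{exa}
In type $\mathtt A_2^{(2)}$ we have $P=L=\Z$, $\beta_1=1$ and $q_1=q$. Further $A(2,1)=\sW_0$ and $A(2,2)=\sW_1$. For $(\ell,k)=(1,2)$ the formula has a single term, and it reads
$$[D(1,s+p):D(2,s)]_q=q^{\frac p2(p+2\lceil s/2\rceil)}\qbinom{\lfloor s/2\rfloor+p}{p}_q ,$$
in agreement with \cite{BCK}.
\end{exa}

\begin{rem}
For general levels the sums are multiple sums and their terms can have signs. The weighted multiplicities of \cite{BCK} differ from ours by a power of $q$, which we do not determine.
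\end{rem}

\subsection{}\label{numer} For the numerical multiplicities, the reciprocity law takes the following form.

\begin{cor}
Let $\mu\in P^+$ and write $\mu=k\gamma-\lambda$ with $\lambda\in P^{++}$ and $\gamma\in L$. For $f\in\Z[P]^W$ we have, at $q=1$,
$$[f:D(k,\mu)]=\CT\left(\Delta\,f\ \frac{A(k,\lambda)}{\ch D(k,k\gamma)}\right),$$
where the quotient is expanded in $\bS$.
\end{cor}

In rank one, $\CT(\Delta\,\cdot)$ is the coefficient of $\sW_1^{-1}$ in a Laurent series in $\sW_1^{-1}$, and $\ch D(1,s)=\sW_1^s$ at $q=1$. Substituting $\sW_1=x^{-1}$ gives
$$\sum_{p\ge0}[D(1,\mu+p):D(k,\mu)]_{q=1}\,x^p=x^{-\mu-1}\,\frac{A(k,\lambda)}{\ch D(k,k)^\gamma}\bigg|_{q=1}.$$
These are the quotients of Chebyshev--type polynomials found in \cite{BCSV,BCK}.

\subsection{}\label{thick} Suppose that $\hg$ is simply--laced, or twisted and not of type $\mathtt A_{2n}^{(2)}$. The modules $\mathbb W_\mu^{(k)}$ of \cite{Kat} satisfy a graded BGG reciprocity. Namely, the projective module $\mathbf U(\CG)\otimes_{\mathbf U(\g)}V(\nu)$ is filtered by them, and $\mathbb W_\mu^{(k)}$ occurs with graded multiplicity $[D(k,\mu):V(\nu)]_q$. Define $\chi_\nu$ for all $\nu\in P$ by Weyl's formula.

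\begin{cor}
Let $\mu\in P^+$ and write $A(k,-\mu)=\sum_\nu c_\nu z^{-\nu-\rho}$. Then
$$\ch\mathbb W^{(k)}_\mu=\prod_\alpha(1-e^\alpha)^{-\operatorname{mult}\alpha}\ \sum_{\nu\in P}\overline{c_\nu}\,\chi_\nu ,$$
where $\alpha$ runs over the roots of $\hg$ of positive grade and the terms with the same Weyl character are collected first.
\end{cor}

\section{The centre of the $0$--Hecke algebra}\label{s3}

\subsection{} Lengths add for translations in one closed chamber. So for each $w\in W$ there is a homomorphism $\eta\mapsto\theta^w_\eta$ from $L$ to the units of $\cH_v[v^{-1}]$ such that $\theta_\eta^w=v^{-l(t_\eta)}\sT_{t_\eta}$ for $\eta\in wL^+$. By Section~\ref{weyl} we have $\theta^w_{w\eta}=\sT_w\theta^1_\eta\sT_w^{-1}$. We quote two facts.

First, for $\gamma\in L^+$ the sum $z_\gamma=\sum_{\eta\in W\gamma}\theta^1_\eta$ is central (Bernstein, see \cite{Lus89}). Hence $z_\gamma=\sum_{\eta\in W\gamma}\theta^w_\eta$ for every $w$.

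Second, for all $x,y\in\tW$ one has \cite{Vig}
$$v^{\,l(xy^{-1})-l(x)+l(y)}\,\sT_x\sT_y^{-1}\in\sT_{xy^{-1}}+\sum_{u<xy^{-1}}\Z[v]\,\sT_u .$$
In particular
\begin{equation}\label{integral}
v^{\,l(t_\eta)}\theta^w_\eta\in\sT_{t_\eta}+\sum_{u<t_\eta}\Z[v]\,\sT_u .
\end{equation}
Let $Z^\gamma\in\cH$ be the image of $v^{\hgt\gamma}z_\gamma$.

\subsection{}\label{centre} Part (i) below is known \cite{Vig,Oll}.

\begin{prop}
Let $\gamma,\gamma'\in L^+$ and $w\in W$.
\begin{enumerate}
\item[(i)] $Z^\gamma$ is central and $Z^\gamma Z^{\gamma'}=Z^{\gamma+\gamma'}$. If $\sT_x$ occurs in $Z^\gamma$, then $x\le t_\eta$ for some $\eta\in W\gamma$.
\item[(ii)] The maps $\sT_x\mapsto\sT_{x^{-1}}$ and $\sT_x\mapsto\sT_x^\dagger=\eps(x)\sD_{x^{-1}}$ are anti--automorphisms of $\cH$. Both send $Z^\gamma$ to $Z^{\gamma^*}$.
\item[(iii)] If $\gamma'\in L^{++}$, then $Z^\gamma\sT_{t_{w\gamma'}}=\sT_{t_{w(\gamma'+\gamma)}}$.
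\item[(iv)] For $h\in\cH$, the coefficient of $\sT_{t_{w(\gamma'+\gamma)}}$ in $Z^\gamma h$ equals the coefficient of $\sT_{t_{w\gamma'}}$ in $h$.
\end{enumerate}
\end{prop}
\begin{proof}
The product $z_\gamma z_{\gamma'}$ is $z_{\gamma+\gamma'}$ plus an integral combination of $z_{\gamma''}$ with $\hgt\gamma''<\hgt(\gamma+\gamma')$. With \eqref{integral}, this gives (i).

The maps in (ii) are the reductions of the anti--automorphisms $\sT_x\mapsto\sT_{x^{-1}}$ and $\sT_x\mapsto\eps(x)v^{2l(x)}\sT_x^{-1}$ of $\cH_v$. These send $\theta^1_\eta$ to $\theta^{w_0}_{-\eta}$ and to $\theta^1_{-\eta}$ respectively.

For (iii), write
$$v^{\hgt\gamma}z_\gamma\sT_{t_{w\gamma'}}=\sum_{\eta\in W\gamma}v^{\hgt(\gamma+\gamma')}\theta^w_{\eta+w\gamma'} .$$
Since $\gamma'$ is regular, $l(t_{\eta+w\gamma'})<\hgt(\gamma+\gamma')$ unless $\eta=w\gamma$. Now use \eqref{integral}.

For (iv), let $\tr$ be the coefficient of $\sT_1$, so that $\tr(\sT_{x^{-1}}\sT_y)=v^{2l(x)}\delta_{x,y}$. For $\eta\in L$ and $h\in\cH_v$ put
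$$\vartheta_\eta=\theta^{ww_0}_{-w\eta},\qquad c_\eta(h)=v^{-\hgt\eta}\tr(\vartheta_\eta h).$$
If $\eta$ is dominant, then $c_\eta(h)$ is the coefficient of $\sT_{t_{w\eta}}$ in $h$. In general write $\eta=\eta_1-\eta_2$ with $\eta_1,\eta_2\in L^+$. Then $v^{\hgt\eta_2}\vartheta_{\eta_2}^{-1}\in\cH_v$, and so
$$c_\eta(h)=c_{\eta_1}\big(v^{\hgt\eta_2}\vartheta_{\eta_2}^{-1}h\big)\in\Z[v].$$
Since $z_\gamma=\sum_{\eta\in W\gamma}\vartheta_{-\eta}$, we obtain
$$c_{\gamma'+\gamma}\big(v^{\hgt\gamma}z_\gamma h\big)=\sum_{\eta\in W\gamma}v^{\hgt(\gamma-\eta)}c_{\gamma'+\gamma-\eta}(h).$$
At $v=0$ only the term $\eta=\gamma$ remains.
\end{proof}

\subsection{}\label{symbol} Let $\mathcal O$ be the ring generated over $\Z$ by the elements $(1-e^\alpha)^{-1}$, for $\alpha$ a real root. By \eqref{T}, the element $\sT_x$ acts as $\sum_{y\le x}c_y\,y$, with $c_y\in\mathcal O$ independent of the level.

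For $w\in W$ let $\bS_w=w(\bS)$, the ring of series with support in some set $\{w\eta:\eta\le\lambda\}$. The expansion of an element of $\mathcal O$ in $\bS_w$ is supported in $\{w\eta:\eta\le0\}$. Its constant term defines a ring homomorphism $\ct_w:\mathcal O\to\Z$.

\begin{lem}
If $Z^\gamma$ acts as $\sum c_y\,y$, then $\ct_w(c_y)=\delta_{y,\,t_{w\gamma}}$ for all $w\in W$.
\end{lem}
\begin{proof}
Let $h\in\cH$ act as $\sum c_y\,y$. Let $x=t_\eta u$, where $u\in W$ and $w^{-1}\eta$ is sufficiently dominant in terms of $h$. We claim that
$$h\sT_x=\sum_y\ct_{y^\circ w}(c_y)\,\sT_{yx}.$$
This is clear for $h=\sT_\pi$. Let $h=\sT_i$. If $w^{-1}\alpha_i^\circ>0$, then $s_ix>x$ and both sides equal $\sT_{s_ix}$. Otherwise $s_ix<x$ and both sides equal $-\sT_x$. The claim passes to products, because $\ct_{y^\circ w}(y(c))=\ct_w(c)$. Now take $h=Z^\gamma$ and compare with Proposition~\ref{centre}(iii).
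\end{proof}

\section{A residue pairing}\label{s4}

In Sections~\ref{inv}--\ref{vanish} the level is any $k\ge0$. Afterwards $k\ge1$.

\subsection{}\label{inv} Let $\V=\prod_{w\in W}\bS_w$. This ring contains $\K[P]$ and $\mathcal O$ diagonally. The group $\tW$ acts on it at level $k$ by $(xF)_{x^\circ w}=x(F_w)$, and so $\cH$ acts by \eqref{T}. We say that $F$ has \emph{degree at most} $\lambda$ if each $F_w$ is supported in $\{w\eta:\eta\le\lambda\}$. The terms with exponent $w\lambda$ in $F_w$ are then its \emph{top terms}.

Let $\mathsf t^\gamma$ be the operator which acts on $\bS_w$ by $t_{w\gamma}$. Section~\ref{weyl}, Proposition~\ref{centre}(i) and Lemma~\ref{symbol} give, for $\gamma\in L^+$,
\begin{equation}\label{lead}
Z^\gamma=\mathsf t^\gamma(1+N_\gamma).
\end{equation}
Here $N_\gamma$ sends $z^{w\eta}\in\bS_w$ to a sum of terms $z^{w'\eta'}\in\bS_{w'}$ with $\eta'<\eta$. The series $\sum_j(-N_\gamma)^j$ converges coefficientwise, so $Z^\gamma$ is invertible on $\V$.

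We thus have operators $Z^\gamma$ for all $\gamma\in L$, and they commute with $\cH$. The operator $Z^\gamma$ adds $k\gamma$ to the degree, and it acts on top terms as $\mathsf t^\gamma$ does.

\subsection{}\label{pairing} Let $\star$ be the substitution $z^\eta\mapsto z^{-\eta}$, $q\mapsto q^{-1}$. Extend it to $\V$ by $(G^\star)_w=(G_{ww_0})^\star$, and define
$$\Res F=\sum_{w\in W}\eps(w)\CT F_w,\qquad\langle F,G\rangle=\Res(F\,G^\star).$$
Then $\langle G,F\rangle=\eps(w_0)\overline{\langle F,G\rangle}$.

For $x\in\tW$ we have $(xF)(xG)^\star=x(FG^\star)$, where on the right $x$ acts at level zero. At level zero, $\Res\circ\,x=\eps(x)\Res$. So the adjoint of $x$ is $\eps(x)x^{-1}$, and the adjoint of $c\in\mathcal O$ is $c^\star$. The adjoint of $\sT_i$ is therefore $(1+s_i)(e^{-\alpha_i}-1)^{-1}=-\sD_i$. With Proposition~\ref{centre}(ii) we conclude that
\begin{equation}\label{adj}
\langle hF,G\rangle=\langle F,h^\dagger G\rangle\quad(h\in\cH),\qquad\langle Z^\gamma F,G\rangle=\langle F,Z^{\gamma^*}G\rangle\quad(\gamma\in L).
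\end{equation}
Note that $\sD_x^\dagger=\eps(x)\sT_{x^{-1}}$.

\subsection{}\label{vanish}
\begin{lem}
If $f,g\in\K[P]$ and $\gamma\in L\setminus L^{++}$, then $\langle Z^{-\gamma}f,g\rangle=0$.
\end{lem}
\begin{proof}
Choose $a$ with $\gamma_a\le0$. Let $\V_a$ be the set of $F\in\V$ such that $F_w=F_{ws_a}$, as formal sums, for all $w$. It is a $\K[P]$--submodule which contains $\K[P]$, and $\Res$ vanishes on it. So it suffices to show that $Z^{-\gamma}$ preserves $\V_a$.

Clearly $\tW$ preserves $\V_a$. We check that $\sT_i$ does too. Let $F\in\V_a$ and $w\in W$. If $w^{-1}\alpha_i^\circ$ is not proportional to $\alpha_a$, then $(e^{\alpha_i}-1)^{-1}$ has the same expansion in $\bS_w$ and in $\bS_{ws_a}$, and there is nothing to prove. Otherwise $s_i$ exchanges these two components. The series $F_w=F_{ws_a}$ then has finitely many terms on each line parallel to $\alpha_i^\circ$. In both components, $\sT_iF$ is obtained by applying the polynomial operator $\sT_i$ to each line. Thus $\cH$ preserves $\V_a$.

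For $b\neq a$ we have $s_a\varpi_b=\varpi_b$, so $\mathsf t^{\pm\varpi_b}$ preserves $\V_a$. By \eqref{lead}, so do $N_{\varpi_b}$ and $Z^{-\varpi_b}$. Finally, $Z^{-\gamma}$ is a product of such operators and an element of $\cH$.
\end{proof}

\subsection{}\label{orbits} For an orbit $O$ of $\tW$ on $P$, let $M_O=\bigoplus_{\eta\in O}\Z\bA_\eta$. By \eqref{rule} this is an $\cH$--module. It is generated by $\be_\zeta$, for any $\zeta\in O$ with $\xi_\zeta$ dominant. Let $B$ be the set of $\eta\in P$ such that $k\varpi-\eta^+$ is dominant.

\begin{lem}
\begin{enumerate}
\item[(i)] $M_O$ is spanned by the elements $Z^\gamma\bA_\eta$ with $\gamma\in L^+$ and $\eta\in O\cap B$.
\item[(ii)] Let $\zeta$ be as above, $g\in M_O$, $w\in W$ and $\gamma,\gamma'\in L^+$. The coefficient of $\bA_{\zeta+kw(\gamma'+\gamma)}$ in $Z^\gamma g$ equals the coefficient of $\bA_{\zeta+kw\gamma'}$ in $g$.
\end{enumerate}
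\end{lem}
\begin{proof}
Let $\eta=w\eta^+\in O\setminus B$ and choose $a$ with $\eta_a^+>r_ak$. Then $\eta^+-k\varpi_a$ is dominant and has the same stabilizer in $W$ as $\eta^+$. Put $\eta'=w(\eta^+-k\varpi_a)\in O$. By Lemma~\ref{atoms} and \eqref{lead}, the elements $Z^{\varpi_a}\bA_{\eta'}$ and $\bA_\eta$ have degree at most $\eta^+$ and have the same top terms. Their difference lies in $M_O$, so it is an integral combination of $\bA_{\eta''}$ with $\eta''\in O$ and $\eta''^+<\eta^+$. Part (i) follows by induction on $\eta^+$.

For (ii), consider the map $M_O\to\cH$ which sends $\bA_\eta$ to the finite sum $\sum_{y\cdot\zeta=\eta}\sT_y$. Let $y\cdot\zeta=\eta$. Then $s_iy>y$ if $(\xi_\eta,\alpha_i)>0$, and $s_iy<y$ if $(\xi_\eta,\alpha_i)<0$. If $(\xi_\eta,\alpha_i)=0$, the terms of the sum pair up as $\sT_y+\sT_{s_iy}$, and $\sT_i$ kills each pair. By \eqref{rule} the map is $\cH$--linear. Now apply Proposition~\ref{centre}(iv).
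\end{proof}

\subsection{}\label{key} Let $|O|=\min_{\eta\in O}|\eta|$, and choose a dominant $\zeta\in O$ with $|\zeta|=|O|$. Then $\xi_\zeta$ is dominant, for otherwise $|s_0\cdot\zeta|<|\zeta|$. The next lemma is the main step.

\begin{lem}
Let $O'$ be an orbit with $|O'|\ge|O|$. For $\eta\in O'$ and $\gamma\in L^{++}$ we have
$$\langle Z^{-\gamma}\be_\zeta,\bA_\eta\rangle=\sum_{w\in W}\eps(w)\,\delta_{\eta,\ \zeta-kw\gamma}.$$
\end{lem}
\begin{proof}
For $\gamma\in L^{++}$ let $\varphi_\gamma:M_{O'}\to\Z$ be the additive map defined by the right hand side. It is zero if $O'\ne O$. For $\gamma\in L\setminus L^{++}$ put $\varphi_\gamma=0$. We show that $\langle Z^{-\gamma}\be_\zeta,g\rangle=\varphi_\gamma(g)$ for all $\gamma\in L$ and $g\in M_{O'}$.

First we claim that
\begin{equation}\label{shift}
\varphi_\gamma(Z^{\varpi_a^*}g)=\varphi_{\gamma-\varpi_a}(g).
\end{equation}
Both sides vanish if $\gamma\notin L^{++}$. Otherwise $\gamma-\varpi_a$ is dominant. Since $-w\gamma=ww_0\gamma^*$, Lemma~\ref{orbits}(ii) turns the left hand side into the alternating sum attached to $\gamma-\varpi_a$. That sum is zero if $\gamma-\varpi_a$ is not regular. This proves \eqref{shift}.

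By \eqref{adj}, the maps $\langle Z^{-\gamma}\be_\zeta,\,\cdot\,\rangle$ satisfy the same relation. So by Lemma~\ref{orbits}(i) we may take $g=\bA_\eta$ with $\eta\in O'\cap B$. By Lemma~\ref{vanish} we may take $\gamma\in L^{++}$. Put
$$\nu=k\gamma+w_0\eta^+=k(\gamma-\varpi)+(k\varpi-\eta^+)^*.$$
This weight is dominant and lies in $O'$, so $|\nu|\ge|\zeta|$. A dominant weight strictly below $\zeta$ has smaller norm than $\zeta$. Therefore
\begin{equation}\label{min}
\nu\le\zeta\ \Longrightarrow\ \nu=\zeta .
\end{equation}

The element $F=Z^{-\gamma}\be_\zeta$ has degree at most $\zeta-k\gamma$. Its top term in $\bS_w$ is $\be_{\zeta-kw\gamma}$ if $w\zeta=\zeta$, and is zero otherwise. We have
$$\langle F,\bA_\eta\rangle=\sum_{w\in W}\eps(w)\sum_{\eta'}\ [z^{w\eta'}]F_w\cdot\overline{[z^{w\eta'}]\bA_\eta}\,.$$
A non--zero term requires $w_0\eta^+\le\eta'\le\zeta-k\gamma$, and hence $\nu\le\zeta$. By \eqref{min} only top terms can contribute. Lemma~\ref{atoms} then gives
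$$\langle F,\bA_\eta\rangle=\sum_{w\zeta=\zeta}\eps(w)\,\delta_{\eta,\ \zeta-kw\gamma}.$$
It remains to see that $\eta=\zeta-kw\gamma$ forces $w\zeta=\zeta$. In that case $w_0\eta^+\le w^{-1}\eta=w^{-1}\zeta-k\gamma$. So $\nu\le w^{-1}\zeta\le\zeta$, and \eqref{min} gives $w^{-1}\zeta=\zeta$.
\end{proof}

\subsection{}\label{dual}
\begin{prop}
For $\mu\in P^+$, $\lambda\in P^{++}$ and $\gamma\in L$ we have
$$\langle Z^{-\gamma}\bd_\mu,\bA_{w_0\lambda}\rangle=\delta_{\mu+\lambda^*,\ k\gamma}.$$
\end{prop}
\begin{proof}
We first show that $\langle Z^{-\gamma}M_O,M_{O'}\rangle=0$ for distinct orbits $O,O'$ and all $\gamma\in L$. By \eqref{adj} and the symmetry of the pairing, we may assume $|O'|\ge|O|$. Since $M_O=\cH\be_\zeta$, the assertion follows from \eqref{adj} and Lemmas~\ref{vanish} and~\ref{key}.

The equality $\mu+\lambda^*=k\gamma$ implies that $\mu$ and $\lambda$ lie in one orbit and that $\gamma\in L^{++}$. So we may assume $\mu,\lambda\in O$ and $\gamma\in L^{++}$. Let $x$ be of minimal length with $x\cdot\zeta=\mu$. Then $\bd_\mu=\sD_{w_0}\sD_x\be_\zeta$. Also $\sT_{w_0}\bA_{w_0\lambda}=\eps(w_0)\bA_{w_0\lambda}$, by \eqref{rule}. Hence
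$$\langle Z^{-\gamma}\bd_\mu,\bA_{w_0\lambda}\rangle=\eps(x)\,\langle Z^{-\gamma}\be_\zeta,\ \sT_{x^{-1}}\bA_{w_0\lambda}\rangle .$$

Let $\alpha=\alpha^\circ+j\delta$ be a positive real root with $x^{-1}\alpha<0$. By the minimality of $x$, we have $(\xi_\mu,\alpha)=(\mu,\alpha^\circ)+jk<0$. So $\alpha^\circ<0$, and therefore $(\xi_{w_0\lambda},\alpha)>0$. Applying \eqref{rule} along a reduced word for $x^{-1}$ gives $\sT_{x^{-1}}\bA_{w_0\lambda}=\bA_{x^{-1}\cdot w_0\lambda}$.

The equation $x^{-1}\cdot w_0\lambda=\zeta-kw\gamma$ is equivalent to $\mu+\lambda^*=kx^\circ w\gamma$. So by Lemma~\ref{key} the pairing equals $\sum_{u\in W}\eps(u)\,\delta_{\mu+\lambda^*,\,ku\gamma}$. As $\mu+\lambda^*$ and $\gamma$ are strictly dominant, only $u=1$ can contribute.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{s5}

\subsection{}\label{M} The space $\V^W$ is the common fixed space of $\sD_1,\dots,\sD_n$, so $Z^\gamma$ preserves it. Identify $\V^W$ with $\bS$ by $F\mapsto F_1$, and let $\cM_k^\gamma$ be the resulting operator on $\bS$. For $\gamma\in L^+$ it preserves $R$, and by Lemma~\ref{symbol} it is a finite sum
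\begin{equation}\label{Mk}
\cM_k^\gamma=\sum_{\gamma'\le\gamma}C_{\gamma'}\,E_k^{\gamma'},\qquad C_{\gamma'}\in\delta_{\gamma',\gamma}+\sum_{\eta<0}\Z[q^{\pm1/2}]\,z^\eta ,
\end{equation}
where the series $C_{\gamma'}$ do not depend on $k$. We use \eqref{Mk} for negative $k$ as well; on $R$ it is still the level $k$ action of $Z^\gamma$.

For $F\in\V^W$ and $g\in R$, the definition of the pairing gives
\begin{equation}\label{ctform}
\langle F,z^{-\rho}g\rangle=\CT(\Delta\,F_1\,g^\star).
\end{equation}
The map $\eta\mapsto\eta^*$ comes from a diagram automorphism of $\hg$ fixing the node $0$, so $(\ba_{\lambda^*})^\star=\overline{\ba_\lambda}$. Thus, for $k\geq1$, Proposition~\ref{dual} says that
\begin{equation}\label{main}
\CT\big(\Delta\ \overline{\ba_\lambda}\ \cM_k^{-\gamma}\bd_\mu\big)=\delta_{\mu+\lambda,\ k\gamma}\qquad(\mu\in P^+,\ \lambda\in P^{++},\ \gamma\in L).
\end{equation}
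Equivalently, if $\mu=k\gamma-\lambda$ is dominant and $f\in R$, then
\begin{equation}\label{finite}
[f:D(k,\mu)]_q=q^{(\lambda,\gamma)-k|\gamma|^2/2}\,\CT\Big(\Delta\ \overline{A(k,\lambda)}\ \cM_k^{-\gamma}f\Big).
\end{equation}

We can use \eqref{main} to read off the coordinates of $\cM_k^{\kappa}\bd_\mu$ in the basis $\{\bd_\nu\}$. The result is
\begin{equation}\label{stein}
\cM_k^{\kappa}\bd_\mu=\bd_{\mu+k\kappa}\qquad(\mu\in P^+,\ \kappa\in L^+).
\end{equation}
This is a graded form of the known factorization of Demazure characters \cite{FL,CSVW}.

\subsection{}\label{torus} Let $\cT$ be the algebra of operators $\sum c_{\eta,\gamma}z^\eta E_0^\gamma$ on $\bS$ in which $\eta\in P$ and $\gamma\in L$ are bounded above and only finitely many $\gamma$ occur with each $\eta$. For $X\in\cT$ and $\beta\in P$, the coefficient $[z^{\lambda-\beta}]Xz^\lambda$ is a finite combination of the functions $\lambda\mapsto q^{(\lambda,\gamma)}$. So $X$ is determined by the values of these coefficients at sufficiently dominant $\lambda$.

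Let $\mathfrak m\subset\cT$ consist of the sums in which all $\eta<0$ and all $\gamma\le0$. Then $1+\mathfrak m$ is a group. The rule $\tau(z^\eta E_s^\gamma)=z^\eta E_{s+1}^\gamma$ defines an algebra endomorphism of $\cT$ which preserves $\mathfrak m$. By \eqref{Mk} we have $\tau(\cM_k^\gamma)=\cM_{k+1}^\gamma$ and $\cM_0^\gamma\in(1+\mathfrak m)E_0^\gamma$, for $\gamma\in L^+$.

\begin{lem}
There is a unique $\Phi\in1+\mathfrak m$ with $\cM_0^\varpi\Phi=\Phi E_0^\varpi$. For $k\ge0$ and $\gamma\in L$ we have $\cM_k^\gamma=\tau^k(\Phi)\,E_k^\gamma\,\tau^k(\Phi)^{-1}$.
\end{lem}
\begin{proof}
Write $\Phi=\sum z^\eta\phi_\eta$, where each $\phi_\eta$ is a finite combination of the $E_0^\gamma$. The equation expresses $(1-q^{-(\eta,\varpi)})\phi_\eta$ through the $\phi_{\eta'}$ with $\eta<\eta'\le0$. Since $(\eta,\varpi)\ne0$ for $\eta<0$, there is a unique solution. For $\gamma\in L^+$, the element $\cM_0^\gamma\Phi E_0^{-\gamma}$ is another solution in $1+\mathfrak m$, so it equals $\Phi$. Now apply $\tau^k$ and take inverses.
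\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
By \eqref{stein}, we may define $\bd_\mu\in\bS$ for every $\mu\in P$ by $\bd_\mu=\cM_k^{-\gamma}\bd_{\mu+k\gamma}$, with $\gamma$ sufficiently dominant. Write
$$q^{|\mu|^2/2k}\,\Delta\,\bd_\mu=\sum_{\beta\ge0}d_\beta(\mu)\,z^{\mu+\rho-\beta},\qquad d_0(\mu)=1 .$$

We claim that $\gamma\mapsto d_\beta(\mu+k\gamma)$ is a $q$--polynomial. By Lemma~\ref{torus},
$$\bd_{\mu+k\gamma}=\tau^k(\Phi)\,E_k^\gamma\,\tau^k(\Phi)^{-1}\bd_\mu .$$
The series $\tau^k(\Phi)^{-1}\bd_\mu$ does not depend on $\gamma$, and it is a sum of multiples of $z^{\mu-\beta'}$ with $\beta'\ge0$. By \eqref{E},
$$q^{|\mu+k\gamma|^2/2k}\,E_k^\gamma z^{\mu-\beta'}=q^{|\mu|^2/2k+(\beta',\gamma)}\,z^{\mu+k\gamma-\beta'} .$$
The coefficients of $\tau^k(\Phi)z^{\mu+k\gamma-\beta'}$ at a fixed distance from the leading term are $q$--polynomials in $\gamma$. Only finitely many $\beta'$ contribute to $d_\beta$, and the claim follows.

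For $\lambda\in P$ define $b_0(\lambda)=1$, and define $b_\beta(\lambda)$ for $\beta>0$ by the recursion
$$\sum_{0\le\beta'\le\beta}d_{\beta-\beta'}(\beta-\lambda)\ \overline{b_{\beta'}(\lambda)}=0 .$$
By induction on $\beta$, the function $\gamma\mapsto b_\beta(\lambda+k\gamma)$ is a $q$--polynomial. The series $A'(\lambda)=\sum_\beta b_\beta(\lambda)z^{\lambda-\rho-\beta}$ satisfies
\begin{equation}\label{char}
q^{|\mu|^2/2k}\,\CT\big(\Delta\,\bd_\mu\,\overline{A'(\lambda)}\big)=\delta_{\mu+\lambda,0}\qquad\text{for all }\mu\in P .
\end{equation}
It is the only element of $\bS$ with this property. Indeed, if $\eta$ is maximal in the support of a non--zero $G\in\bS$, then $\CT(\Delta\,\bd_{-\rho-\eta}\,\overline G)\ne0$.

For $\lambda\in P^{++}$, equation \eqref{main} shows that $A(k,\lambda)$ satisfies \eqref{char}. So $A'(\lambda)=A(k,\lambda)$ on $P^{++}$. This proves the existence in (i). Uniqueness holds because a $q$--polynomial is determined by its values on a translate of $L^+$. Part (ii) is \eqref{char} for dominant $\mu$ and $-\lambda$. \qed

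\subsection{Proof of the corollaries}
By \eqref{Mk} and \eqref{lead}, the operators $\cM_k^{\pm\gamma}$ can be specialized at $q=1$. There $E_k^{\gamma'}$ is multiplication by $z^{k\gamma'}$. So $\cM_k^\gamma$ becomes multiplication by $\cM_k^\gamma1$, which is $\ch D(k,k\gamma)$ by \eqref{stein}. Corollary~\ref{numer} now follows from \eqref{finite}.

For Corollary~\ref{thick}, consider the matrix with entries $[D(k,\mu):V(\nu)]_q$. It is congruent to the identity modulo $q$. The grade $j$ piece of $D(k,\mu)$ is a quotient of the tensor product of $V(\mu)$ with a finite--dimensional $\g$--module that depends only on $j$. So the coefficient of $q^j$ in the matrix has finitely many non--zero entries in each row and each column. We may therefore invert Kato's reciprocity $q$--adically, and we obtain
$$\ch\mathbb W_\mu^{(k)}=\prod_\alpha(1-e^\alpha)^{-\operatorname{mult}\alpha}\sum_{\nu\in P^+}[\chi_\nu:D(k,\mu)]_q\ \chi_\nu .$$
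By Theorem~\ref{thm1}(ii) we have $[\chi_\nu:D(k,\mu)]_q=\sum_w\eps(w)\,\overline{c_{w(\nu+\rho)-\rho}}$, as required. \qed

\section{Proof of Theorem~\ref{thm2}}\label{s6}

\subsection{} For $s\in r_a^{-1}\Z$ put $y_{a,s}=E_s^{-\beta_a}$. For $s>0$ put
$$K_{a,s}=(q_ay_{a,s};q_a)_\infty=\sum_{j\ge0}\frac{(-1)^jq_a^{j(j+1)/2}}{(q_a;q_a)_j}\,y_{a,s}^j\ \in1+\mathfrak m .$$
Factors with the same $s$ commute. For an interval $J\subset(0,\infty)$, let $U_J$ be the product of the $K_{a,s}$ with $s\in J$, where larger $s$ stand to the left. Put $U=U_{(0,\infty)}$, so that $\tau^j(U)=U_{(j,\infty)}$.

Let $Y$ be a scalar multiple of $z^\sigma E_0^{\gamma}$, and define $p$ by $-p-1=\langle\sigma-s\gamma,\alpha_a^\vee\rangle$. Then $Yy_{a,s}=q_a^{p+1}y_{a,s}Y$, and the $q$--binomial theorem gives
\begin{equation}\label{kick}
K_{a,s}^{-1}\,Y\,K_{a,s}=\sum_{j\ge0}\frac{(q_a^{p+1};q_a)_j}{(q_a;q_a)_j}\,(q_ay_{a,s})^j\,Y .
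\end{equation}

\subsection{}\label{sums}
\begin{lem}
In the notation of Section~\ref{hyper},
$$[z^{-\rho-\eta}]\ U_{(0,k)}^{-1}E_k^{-\gamma}\,U_{[\ell,k)}E_\ell^\kappa\,U_{(0,\ell)}\,z^{\eta'}=q^{\frac k2|\gamma|^2-(\rho+\eta,\gamma)-\frac\ell2|\kappa|^2-(\eta',\kappa)}\ \sF_{\eta,\eta'}(\kappa,\gamma).$$
Similarly, for $\lambda,\mu\in P$,
\begin{equation}\label{M0}
[z^{-\rho}]\ U^{-1}z^{-\rho-\mu}\,Uz^\lambda=\sum_m\prod_{(a,s)}q^{\frac12m_{a,s}(m(s),\beta_a)}\,\frac{(q_a^{p_{a,s}+1};q_a)_{m_{a,s}}}{(q_a;q_a)_{m_{a,s}}}.
\end{equation}
In \eqref{M0}, $m$ is indexed by $I_\infty$, it satisfies $m(\infty)=\lambda-\mu$, and $p_{a,s}=\langle\lambda-m(s),\alpha_a^\vee\rangle$.
\end{lem}
\begin{proof}
Apply \eqref{kick} repeatedly, starting with the largest $s$. The operator becomes a sum over $m$ of multiples of
$$\prod(q_ay_{a,s})^{m_{a,s}}\cdot E_k^{-\gamma}E_\ell^\kappa ,$$
where now smaller $s$ stand to the left. Only the $m$ with $m(k)=\eta+\eta'+\rho+\ell\kappa-k\gamma$ contribute to the required coefficient.

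When $K_{a,s}$ is applied, the monomial $Y$ is a product of factors $E_{s'}^{\gamma'}$ with $s'\ge s$, and it contains all the factors with $s'>s$. So the weight which determines $p$ in \eqref{kick} is
$$\big(\ell-\min(s,\ell)\big)\kappa-(k-s)\gamma-\big(m(k)-m(s)\big).$$
By the condition on $m(k)$, this weight equals $-\rho-\eta-\eta'-\min(s,\ell)\kappa+s\gamma+m(s)$. Hence $p=p_{a,s}$.

For $s_1\le s_2\le\cdots$, equation \eqref{E} gives
$$[z^\xi]\,E_{s_1}^{\gamma_1}E_{s_2}^{\gamma_2}\cdots F=q^{-\sum_i(\xi,\gamma_i)+\frac12\sum_{i,j}\min(s_i,s_j)(\gamma_i,\gamma_j)}\ [z^{\xi-\sum_i s_i\gamma_i}]F .$$
Apply this to the factors $y_{a,s}^{m_{a,s}}$ and $E_k^{-\gamma}$, with $\xi=-\rho-\eta$ and $F=E_\ell^\kappa z^{\eta'}$. The powers $q_a^{m_{a,s}}$ cancel against $q^{-m_{a,s}(\rho,\beta_a)}$, and what remains is the stated exponent.

For \eqref{M0}, repeat the calculation with $\eta=\kappa=0$, $\eta'=\lambda$, and $z^{-\rho-\mu}$ in place of $E_k^{-\gamma}$. For large $k$, the factors with $s\geq k$ do not contribute.
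\end{proof}

\subsection{}\label{whit} Let $\Omega=\prod(1-e^\alpha)$, the product over the positive real roots. It is a power series in $q^{1/2}$ with coefficients in $\Z[P]$. Put $\{f,g\}=\CT(fg\,\Omega)$. We quote three facts about the characters $\sW_\lambda$, each of which has leading term $\chi_\lambda$.
\begin{enumerate}
\item[(W1)] One has $\{\sW_\lambda,\sW_{\mu^*}\}=\delta_{\lambda,\mu}\,\{1,1\}\prod_a(q_a;q_a)_{\lambda_a}$ \cite{CI}.
\item[(W2)] If $\hg$ is twisted, then $\sW_\lambda=\ch D(1,\lambda)$ \cite{I03,CI}.
\item[(W3)] If $\hg$ is untwisted, the coefficient of $\chi_\mu$ in $\sW_\lambda$ is the part of the sum \eqref{M0} in which all $p_{a,s}\ge0$ \cite{AK,DFK08,Na12}.
\end{enumerate}

\begin{prop}
We have $\Phi z^\lambda=\sW_\lambda$ for $\lambda\in P^+$. Moreover $\Phi=\psi\,U$ for an invertible series $\psi\in\bS$.
\end{prop}
\begin{proof}
The series $\Omega_i=\Omega/(1-e^{\alpha_i})$ is $s_i$--invariant, and $(\sT_if)\,\Omega=(s_if-f)\Omega_i$. So for the form $\{\,,\}$, the operator $\sT_x$ at level $k$ is adjoint to $\sT_{x^{-1}}$ at level $-k$. By Proposition~\ref{centre}(ii), $\cM_k^\gamma$ is adjoint to $\cM_{-k}^{\gamma^*}$ on $R$, for $\gamma\in L^+$.

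By \eqref{Mk}, the operator $\cM_0^\gamma$ and its adjoint are both triangular for the order $\le$. It follows from (W1) that $\cM_0^\gamma\sW_\lambda=q^{-(\lambda,\gamma)}\sW_\lambda$. An eigenvector of $\cM_0^\varpi$ is determined by its leading term, so $\Phi z^\lambda=\sW_\lambda$.

\emph{Case 1: $\hg$ is untwisted.} There is a series $\psi_1\in\bS$ with leading term $1$ such that $[z^{-\rho}]U^{-1}F=[z^{-\rho}]\psi_1F$ for all $F\in\bS$. Fix $\beta$, let $\lambda$ be sufficiently dominant and put $\mu=\lambda-\beta$. Then the condition $p_{a,s}\ge0$ in (W3) holds automatically. So (W3) and \eqref{M0} give
$$[z^{\mu}]\,z^{-\rho}\Delta\,\Phi z^\lambda=[z^\mu]\,\psi_1Uz^\lambda .$$
By Section~\ref{torus} we conclude that $z^{-\rho}\Delta\,\Phi=\psi_1U$.

\emph{Case 2: $\hg$ is twisted.} Here all $r_a=1$. By (W2) and \eqref{stein},
$$\cM_1^\gamma\sW_\lambda=q^{-(\lambda,\gamma)-|\gamma|^2/2}\,\sW_{\lambda+\gamma}.$$
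Taking adjoints and using (W1), we get
$$\cM_{-1}^{\omega_a}\sW_\lambda=q^{-(\lambda,\omega_a)+|\omega_a|^2/2}\,(1-q_a^{\lambda_a})\,\sW_{\lambda-\omega_a}.$$
Hence $\cM_{-1}^{\omega_a}\Phi=\Phi\,E_{-1}^{\omega_a}(1-y_{a,0})$ in $\cT$. Applying $\tau$ gives
$$\cM_0^{\omega_a}\,\tau(\Phi)=\tau(\Phi)\,E_0^{\omega_a}(1-y_{a,1}).$$
Let $K=\prod_bK_{b,1}$. By \eqref{kick} we have $E_0^{\omega_a}(1-y_{a,1})K=KE_0^{\omega_a}$. So $\tau(\Phi)K$ satisfies the equation which defines $\Phi$, and thus $\Phi=\tau(\Phi)K$. By iteration, $\Phi=\tau^j(\Phi)\,U_{(0,j]}$ for all $j\geq1$. As $j\to\infty$, the operator $\tau^j(\Phi)$ converges to the part of $\Phi$ in which $\gamma=0$. This is multiplication by a series $\psi$ with leading term $1$.
\end{proof}

\subsection{}\label{unitary}
\begin{lem}
For $\eta\in P^+$ and $F\in\bS$ we have $\CT\big(\Delta\ \overline{\sW_\eta}\ \Phi F\big)=[z^{-\rho-\eta}]F$.
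\end{lem}
\begin{proof}
We begin with $\eta=0$, and work at level zero. For $\gamma\in L^+$, the Laurent polynomial $Z^\gamma z^{-\rho}$ has degree at most $\rho$ and is killed by $\sD_1,\dots,\sD_n$. So it has the form $z^{-\rho}g$ with $g\in R$, and the degree bound forces $g$ to be constant. By \eqref{adj} and \eqref{ctform}, the functional $\CT(\Delta\,\cdot)$ is then a joint eigenfunctional of the $\cM_0^\gamma$. It takes the value $1$ on $\Phi z^{-\rho}$. Hence it kills the other eigenvectors $\Phi z^\lambda$, $\lambda\in P\setminus\{-\rho\}$. This proves the case $\eta=0$.

Next consider the form $(F|G)=\CT(z^\rho F\,\overline G)$ on $\bS$. By \eqref{E}, the adjoint of $y_{a,s}$ is $q_ay_{a,s}$. The adjoint of $K_{a,s}$ is therefore
$$\sum_{j\ge0}\frac{(q_ay_{a,s})^j}{(q_a;q_a)_j}=K_{a,s}^{-1}.$$
So $U$ preserves this form. By Proposition~\ref{whit},
$$\CT\Big(z^\rho(\psi\overline\psi)^{-1}\ \Phi F\ \overline{\Phi G}\Big)=(F|G).$$
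Take $G=1$ and compare with the case $\eta=0$. Since $\Phi$ is bijective, we find $z^\rho(\psi\overline\psi)^{-1}=\Delta$. Taking $G=z^\eta$ now gives the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
By Proposition~\ref{whit} we have $\tau^j(\Phi)=\psi\,U_{(j,\infty)}$ for $j\ge1$. The factors $K_{a,j}$ commute with $E_j^\gamma$. So Lemma~\ref{torus} gives
$$\Phi^{-1}\cM_j^\gamma\,\Phi=U_{(0,j)}^{-1}\,E_j^\gamma\,U_{(0,j)} .$$
By \eqref{stein} at level $\ell$,
$$\ch D(\ell,\sigma+\ell\kappa)=q^{(\sigma,\kappa)+\ell|\kappa|^2/2}\sum_{\eta'}u_{\eta'}\,\cM_\ell^\kappa\,\Phi z^{\eta'} .$$
Substitute this and the expansion of $A(k,\lambda)$ in \eqref{finite}, and apply Lemma~\ref{unitary}. The multiplicity becomes
$$q^{(\lambda,\gamma)-\frac k2|\gamma|^2+(\sigma,\kappa)+\frac\ell2|\kappa|^2}\sum_{\eta,\eta'}u_{\eta'}\overline{u'_\eta}\ \ [z^{-\rho-\eta}]\,U_{(0,k)}^{-1}E_k^{-\gamma}\,U_{[\ell,k)}E_\ell^\kappa\,U_{(0,\ell)}\,z^{\eta'} .$$
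Lemma~\ref{sums} evaluates each coefficient and gives the formula of the theorem. \qed

\end{document}
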